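\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic integral curves of Pfaff systems]
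{Algebraic integral curves of Pfaff systems and sharp Jouanolou type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Jouanolou's theorem to non-integrable distributions.
A very general system of Pfaff equations of degrees $d_1,\dots,d_c$ on $\mb P^n$
has an algebraic integral curve if and only if $\delta=\sum(d_j+1)$ is at most $2n-2$.
If $2\delta\geq3n-1$, every such curve, whatever its genus, lies in the union of the integral lines.
We also obtain sharp bounds for the codimension of the families of systems having an algebraic integral curve,
and effective results on arbitrary projective manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

In his memoir \cite{Dar78} Darboux showed how to integrate a polynomial differential equation
in the plane, given enough of its algebraic solutions.
A century later Jouanolou \cite{Jou79} proved that usually there are none:
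a very general Pfaff equation of degree at least $2$ on $\mb P^2$ has no algebraic integral curve.

Jouanolou's theorem was extended to foliations by curves on $\mb P^n$ by Lins Neto and Soares \cite{LS96},
to sufficiently twisted vector fields and Pfaff fields on projective manifolds
by Coutinho and Pereira \cite{CP06},
and to webs and second order equations on $\mb P^2$ by Falla Luza \cite{FL11};
see \cite{Cor21} for a survey.
These results concern \emph{invariant} subvarieties,
whose germs are rigid, since they are unions of leaves away from the singularities.

For $n\geq3$, however, a general Pfaff equation on $\mb P^n$ is not integrable.
It has no leaves, and its natural solutions are the curves tangent to it.
These are the solutions of an underdetermined differential equation,
so locally they depend on arbitrary functions.
They can also be plentiful globally: every compact Riemann surface is a
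Legendrian curve for the standard contact structure on $\mb P^3$ \cite{Bry82}.
Much is known about the singularities and the moduli of such distributions, see e.g. \cite{CCJ20}.
But, to our knowledge, it was not known whether a very general one, of any large degree,
is tangent to an algebraic curve.

Here we answer this question for all dimensions, all degrees and any number of equations.

\subsection{Pfaff systems and their integral curves}\label{sec:1.1}

A \emph{Pfaff equation of degree} $d\geq0$ on $\mb P^n$ is a section of $\Omega^1_{\mb P^n}(d+2)$.
A \emph{Pfaff system of type} $(d_1,\dots,d_c)$ is a tuple $\theta=(\theta_1,\dots,\theta_c)$
of Pfaff equations of these degrees. No integrability is assumed.
We let
\begin{equation}\label{eq:delta}
\delta=\sum_{j=1}^c(d_j+1)\,.
\end{equation}
An \emph{algebraic integral curve} of $\theta$ is an irreducible algebraic curve
on whose smooth locus all $\theta_j$ pull back to zero.
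We denote by $\Sigma(\theta)\subset\mb P^n$ the union of these curves,
and by $\Sigma_1(\theta)$ the union of the integral lines.
The base field is $\mb C$, and \emph{very general} means outside a countable union of proper Zariski closed subsets.

\begin{theorem}\label{thm:A}
Let $n\geq2$, and let $\theta$ be a very general Pfaff system of type $(d_1,\dots,d_c)$ on $\mb P^n$.
\begin{enumerate}[(a)]
\item
$\theta$ has an algebraic integral curve if and only if $\delta\leq2n-2$.
\item
If $\delta<n$, then $\Sigma_1(\theta)=\mb P^n$.
If $n\leq\delta\leq2n-2$, then $\Sigma(\theta)$ is a countable union of subvarieties
of dimension at most $2n-1-\delta$, and $\Sigma_1(\theta)$ has exactly this dimension.
\item
If $2\delta\geq3n-1$, then $\Sigma(\theta)=\Sigma_1(\theta)$.
For $c=1$ and $n\geq3$ this bound is sharp:
$\Sigma(\theta)\neq\Sigma_1(\theta)$ whenever $2n\leq2\delta\leq3n-2$.
\end{enumerate}
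\end{theorem}

Thus a very general Pfaff equation of degree $d$ has no algebraic integral curve precisely when $d\geq2n-2$.
For $n=2$ this is Jouanolou's theorem, of which we get an independent proof.
Theorem \ref{thm:A} resembles the results of Clemens, Voisin, Pacienza and Clemens--Ran
on rational curves in very general hypersurfaces \cite{Cle86,Voi96,Pac03,CRa04},
but it holds for curves of every genus.

The next result says how rare the exceptions are when $\delta\geq2n-1$.

\begin{theorem}\label{thm:B}
Let $n\geq2$ and $\delta\geq2n-1$.
\begin{enumerate}[(a)]
\item
The systems having an integral line form an irreducible closed subvariety $\mc Y_1$
of codimension $\delta-2n+2$ in the space of all systems of type $(d_1,\dots,d_c)$.
\item
If $\mc Y\not\subset\mc Y_1$ is an irreducible variety of systems, each having an algebraic integral curve, then
$$
\codim\mc Y\geq2\delta-3n+2\,.
$$
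For $c=1$ the bound is attained by the equations having a smooth integral conic.
\end{enumerate}
\end{theorem}

This is the counterpart of the theorems of Green and Voisin
on the largest components of the Noether--Lefschetz locus \cite{Gre89,Voi89}.
The loci of foliations with an invariant line or conic were studied in \cite{FV10}.
We are not aware of an earlier proof that they are the largest ones, even on $\mb P^2$.

\subsection{Arbitrary projective manifolds}\label{sec:1.2}

Recall from \cite{Dem97} that an \emph{invariant jet differential} of order $r$ and weight $m$
on a manifold $X$ is locally a polynomial $P(\gamma)$ in the first $r$ derivatives of a germ of curve $\gamma$,
with holomorphic coefficients, such that
$P(\gamma\circ\phi)=(\phi')^m\,P(\gamma)\circ\phi$ for every reparametrization $\phi$.
These are the sections of a vector bundle $\mc E_{r,m}\supset\Sym^m\Omega^1_X$.
A twisted section $P$ is a single ordinary differential equation of order $r$ for curves in $X$.
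A curve is an \emph{integral curve} if $P$ vanishes on its local parametrizations.

\begin{theorem}\label{thm:C}
Let $X$ be a smooth projective variety of dimension $n\geq2$,
and let $L$ be an ample, globally generated line bundle on $X$.
\begin{enumerate}[(a)]
\item
If $1\leq p<n$ and $k\geq2n-p+1$, then a very general section of $\Omega^p_X\otimes L^k$
pulls back to a non-zero form on the smooth locus of every $p$-dimensional subvariety of $X$.
\item
If $r,m\geq1$ and $k\geq2nm$, then a very general section of $\mc E_{r,m}\otimes L^k$
has no algebraic integral curve.
\end{enumerate}
\end{theorem}

\subsection{Logarithmic forms and the addition of a variable}\label{sec:1.3}

The integral curves of a non-integrable system are not controlled by its singular points,
so we work at an arbitrary point $o$ instead.
On $\mb P^\delta$ there is a system of logarithmic forms, with rationally independent residues,
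that has no algebraic integral curve through $o$ (Section \ref{sec:3}).
An integral curve of a linear section of a system is an integral curve of the system.
We use this to show that the codimension of the set of systems with an integral curve through $o$
grows by at least one at each step from $\mb P^\delta$ down to $\mb P^n$.
It grows by at least two, except for families coming from lines (Section \ref{sec:4}).

The passage from a general point in high dimension to all points in low dimension
is the Grassmannian technique that Riedl and Yang developed for hypersurfaces \cite{RY22}.
The analysis of its extremal case is due to Coskun and Riedl \cite{CRi22}.
Proposition \ref{prop:drop} is the version of these two results for differential forms.
We prove it directly, by an infinitesimal argument whose last step is close to the
integrability arguments of \cite{Voi96,Pac03}.
The residue argument for $1$-forms is classical, cf. \cite{Ax71},
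and the use of closed loci of bounded degree is standard in this subject, cf. \cite{Jou79,CP06}.
What we add is the observation that logarithmic forms provide a starting point for the
Grassmannian technique that is valid for all genera and occurs in exactly the right dimension.

In Section \ref{sec:5} we count lines and conics, and in Section \ref{sec:6} we deduce the three theorems.
In Section \ref{sec:7} we work out examples. They include the $115$ algebraic integral curves
of a very general cubic plane field on $\mb P^3$,
and polynomial contact and exact symplectic forms with no algebraic Darboux coordinates.

\section{Pfaff systems and their integral varieties}\label{sec:2}

\subsection{Setup and notation}\label{sec:2.1}

Let $x_0,\dots,x_n$ be homogeneous coordinates on $\mb P^n$, and let $R=\sum x_i\partial_{x_i}$.
The space $E^p_n(d)=H^0(\mb P^n,\Omega^p(d+p+1))$ consists of the $p$-forms on $\mb C^{n+1}$
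that are killed by the contraction $\iota_R$ and have homogeneous coefficients of degree $d+1$.
By exactness of the Koszul complex, it is spanned by the forms $f\omega_{i_0\dots i_p}$,
where $f$ is homogeneous of degree $d$, $i_0<\dots<i_p$, and
$$
\omega_{i_0\dots i_p}=\iota_R(\dd x_{i_0}\wedge\dots\wedge \dd x_{i_p})\,.
$$
For example, $\omega_{ij}=x_i\dd x_j-x_j\dd x_i$.
We treat two cases at once:
\begin{enumerate}[(I)]
\item
$p=1$, $E_n=\bigoplus_{j=1}^cE^1_n(d_j)$, and $\delta$ is given by \eqref{eq:delta};
\item
$p\geq1$, $E_n=E^p_n(d)$, and $\delta=d+p$.
\end{enumerate}
They agree for $p=c=1$. Case (II) is needed only for Theorem \ref{thm:C}.
In case (I), an expression such as $f\omega_{ij}$ denotes an element of any one of the $c$ summands,
with $f$ of the appropriate degree.
The degrees are fixed, while $n\geq p$ varies.

For $m\leq n$ we view $\mb P^m$ as the subspace $x_{m+1}=\dots=x_n=0$ of $\mb P^n$.
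We also view $E_m$ as the subspace of $E_n$ consisting of forms in $x_0,\dots,x_m$.
The restriction map $E_n\to E_m$ is the identity on this subspace, hence it is surjective.

\begin{lemma}\label{lem:linear}
Consider case (I).
\begin{enumerate}[(a)]
\item
$\dim E_1=\delta$, and the kernel $K$ of the restriction $\rho_1:E_n\to E_1$
is spanned by the $f\omega_{ij}$ with $i<j$ and $j\geq2$.
\item
Let $\Lambda\subset\mb P^n$ be a linear subspace and $\ell\not\subset\Lambda$ a line.
Every system on $\ell$ is the restriction of a system on $\mb P^n$ whose restriction to $\Lambda$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $E^1_1(d)$ consists of the forms $f(x_0,x_1)\omega_{01}$, so it has dimension $d+1$.
The forms listed in (a) lie in $K$.
Together with $E_1$ they span $E_n$, because $x_j\omega_{01}=x_1\omega_{0j}-x_0\omega_{1j}$.
This proves (a).
For (b), choose a linear form $y$ vanishing on $\Lambda$ but not on $\ell$,
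and a linear form $u$ such that $u,y$ are coordinates on $\ell$. Then use the forms $f(u\,\dd y-y\,\dd u)$.
\end{proof}

\subsection{Limits of integral varieties}\label{sec:2.2}

Let $X$ be a smooth variety, and let $E$ be a finite-dimensional space of tuples
of $p$-forms on $X$ with values in line bundles.
For $p=1$ we also allow invariant jet differentials with values in a line bundle.
An \emph{integral variety} of $\theta\in E$ is an irreducible closed subvariety of dimension $p$
on whose smooth locus $\theta$ pulls back to zero.

\begin{lemma}\label{lem:limit}
Let $T$ be a smooth curve with a point $0$, and let $t\mapsto\theta_t$ be a morphism $T\to E$.
Let $Y\subset T\times X$ be an irreducible closed subvariety of dimension $p+1$ dominating $T$.
If, for all but finitely many $t$, every component of the fiber $Y_t$ is an integral variety of $\theta_t$,
then every component of $Y_0$ is an integral variety of $\theta_0$.
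\end{lemma}
\begin{proof}
A component $Z$ of $Y_0$ has dimension $p$, and it is the image of a prime divisor $D$ of the normalization of $Y$.
Let $t$ be a local parameter at $0$.
Near a general point of $D$ the normalization has analytic coordinates $(w,z_1,\dots,z_p)$
with $t=w^s$ for some $s\geq1$. Let $\phi(w,z)$ be its map to $X$.
For small $w\neq0$, the map $\phi(w,\cdot)$ takes values in an integral variety of $\theta_{w^s}$,
so it pulls $\theta_{w^s}$ back to zero.
By continuity, the same is true for $w=0$.
Finally, $\phi(0,\cdot)$ is generically a local isomorphism onto $Z$.
\end{proof}

\begin{proposition}\label{prop:closed}
Assume that $X$ is projective, fix a polarization, and let $e\geq1$.
\begin{enumerate}[(a)]
\item
The set $\mc I^e\subset E\times X$ of pairs $(\theta,x)$
such that $x$ lies on an integral variety of $\theta$ of degree at most $e$ is Zariski closed.
\item
If one element of $E$ has no integral variety, then a very general element has none.
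\end{enumerate}
\end{proposition}
\begin{proof}
The irreducible $p$-dimensional subvarieties of degree at most $e$ form a family $\{Z_s\}_{s\in S}$
with $S$ of finite type.
The triples $(s,\theta,x)$ such that $x\in Z_s$ and $Z_s$ is integral for $\theta$ form a constructible set,
whose projection is $\mc I^e$.
Hence any point $(\theta_0,x_0)$ in the closure of $\mc I^e$ is the limit at $t=0$
of the projection of a family of such triples $(s(t),\theta_t,x_t)$,
parametrized by a punctured smooth curve $T\setminus\{0\}$.
After shrinking $T$, the union of the $\{t\}\times Z_{s(t)}$ is irreducible.
Its closure $Y\subset T\times X$ is flat over $T$, so $Y_0$ has degree at most $e$, and it contains $x_0$.
Lemma \ref{lem:limit} gives $(\theta_0,x_0)\in\mc I^e$, proving (a).
Since $X$ is projective, the images of the $\mc I^e$ in $E$ are closed, and (b) follows.
\end{proof}

For $X=\mb P^n$ and $E=E_n$ we write $\mc I^e_n$ for $\mc I^e$.
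Let $o=(1:0:\dots:0)$, and let
$$
B^e_n=\big\{\theta\in E_n\,\big|\,(\theta,o)\in\mc I^e_n\big\}\,.
$$
By homogeneity, all the fibers of $\mc I^e_n\to\mb P^n$ are isomorphic to $B^e_n$,
and all the fibers of $\mc I^e_n\setminus\mc I^1_n\to\mb P^n$ are isomorphic to $B^e_n\setminus B^1_n$.

\section{Logarithmic forms}\label{sec:3}

\begin{lemma}\label{lem:log}
Let $\mc K$ be a finitely generated field of transcendence degree $p$ over $\mb C$.
Consider finitely many forms
$$
\eta_a=\frac{\dd g_{a1}}{g_{a1}}\wedge\dots\wedge\frac{\dd g_{ap}}{g_{ap}}\in\Omega^p_{\mc K/\mb C}\,,
\qquad g_{ai}\in\mc K^\times\,.
$$
If $\lambda_a\in\mb C$ are linearly independent over $\mb Q$ and $\sum_a\lambda_a\eta_a=0$, then every $\eta_a$ is zero.
\end{lemma}
\begin{proof}
Suppose that $\eta_1\neq0$. Then the elements $t_i=g_{1i}$ form a transcendence basis.
The field of Hahn series $\sum c_\alpha t^\alpha$, with exponents in $\mb Q^p$ ordered lexicographically,
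is algebraically closed and contains $\mb C(t_1,\dots,t_p)$. So we may embed $\mc K$ in it.
The derivations $\partial_i=t_i\partial/\partial t_i$ act termwise on Hahn series,
and they restrict to their unique extensions to $\mc K$.
If $g\neq0$ has leading exponent $\alpha$, then $\partial_ig/g=\alpha_i+(\text{terms of positive exponent})$.
Hence the constant term of
$$
\eta_a/\eta_1=\det\big(\partial_ig_{aj}/g_{aj}\big)_{i,j=1}^p
$$
is a rational number $r_a$, and $r_1=1$. This gives $\sum_a\lambda_ar_a=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:base}
If $p\leq n\leq\delta$, then $B^e_n\neq E_n$ for every $e$.
\end{proposition}
\begin{proof}
It suffices to find a system on $\mb P^\delta$ with no integral variety through the point $(1:\dots:1)$.
Indeed, we can then move this point to $o$ and restrict to $\mb P^n$.
Let $t_i=x_i/x_0$.
In case (I), split $\{1,\dots,\delta\}$ into subsets $J_1,\dots,J_c$ with $|J_j|=d_j+1$, and let
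$$
\theta_j=x_0\prod_{i\in J_j}x_i\cdot\sum_{i\in J_j}\lambda_i\frac{\dd t_i}{t_i}\,.
$$
In case (II), let
$$
\theta=x_0\cdots x_\delta\sum_{J\subset\{1,\dots,\delta\},\,|J|=p}\lambda_J\bigwedge_{i\in J}\frac{\dd t_i}{t_i}\,.
$$
In both cases take the $\lambda$'s linearly independent over $\mb Q$.
These forms are polynomial, are killed by $\iota_R$, and have the required degrees.
On an integral variety through $(1:\dots:1)$, the $t_i$ are non-zero and generate the function field.
By Lemma \ref{lem:log}, the wedge product of any $p$ of the $\dd t_i$ vanishes there.
This is impossible in dimension $p$.
\end{proof}

\section{The codimension of \texorpdfstring{$B^e_n$}{B}}\label{sec:4}

\subsection{Adding a variable}\label{sec:4.1}

Let $W=\Span\{x_1,\dots,x_n\}$ be the space of linear forms vanishing at $o$.
The group $G_n=GL(W)$ acts on $E_n$ by substitutions fixing $x_0$.
We write $y=x_{n+1}$, and we denote by $\rho:E_{n+1}\to E_n$ the restriction to $y=0$.

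\begin{definition}\label{def:plus}
An irreducible closed subvariety $B\subset E_n$ is \emph{admissible}
if it is stable under $G_n$ and under multiplication by scalars. In this case we let
$$
B^+=\overline{G_{n+1}\cdot\rho^{-1}(B)}\subset E_{n+1}\,.
$$
\end{definition}

The variety $B^+$ is again admissible, and so are the irreducible components of $B^e_n$.
An integral variety of $\rho(\theta)$ is an integral variety of $\theta$,
and $B^e_{n+1}$ is closed and $G_{n+1}$-stable. Therefore
\begin{equation}\label{eq:hereditary}
B\subset B^e_n\quad\Longrightarrow\quad B^+\subset B^e_{n+1}\,.
\end{equation}

For $\kappa\in\Ker\rho$ define a linear map $D_\kappa:W\to E_n$ by
$$
D_\kappa(u)=\frac{\dd}{\dd\epsilon}\Big|_{\epsilon=0}\big(\kappa|_{y=\epsilon u}\big)\,.
$$
It depends linearly on $\kappa$. For $f=f(x_0,\dots,x_n)$ and $i_0,\dots,i_{p-1}\leq n$ we have
\begin{equation}\label{eq:D}
\kappa=f\omega_{i_0\dots i_{p-1},n+1}
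\quad\Longrightarrow\quad
D_\kappa(u)=f\,\iota_R(\dd x_{i_0}\wedge\dots\wedge \dd x_{i_{p-1}}\wedge \dd u)\,.
\end{equation}

\begin{lemma}\label{lem:rank}
Let $B\subset E_n$ be admissible, let $\theta$ be a smooth point of $B$, and let $N_\theta=E_n/T_\theta B$.
Let $\bar D_\kappa:W\to N_\theta$ be the map induced by $D_\kappa$.
\begin{enumerate}[(a)]
\item
The images of the maps $\bar D_\kappa$ span $N_\theta$.
\item
$\rk\bar D_\kappa\leq\codim B-\codim B^+$ for every $\kappa\in\Ker\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:D} with $u=x_{i_p}$, every generator $f\omega_{i_0\dots i_p}$ of $E_n$ lies in the image of some $D_\kappa$.
This proves (a).
For (b), consider the morphism
$$
W\times\rho^{-1}(B)\to B^+\,,\qquad(u,\psi)\mapsto\psi|_{y\mapsto y+u}\,.
$$
Its source is smooth at $(0,\theta+\kappa)$.
The image of its differential at this point contains $\rho^{-1}(T_\theta B)$.
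Since $\theta$ does not involve $y$, this image is $\rho^{-1}(T_\theta B+D_\kappa(W))$.
It has codimension $\codim B-\rk\bar D_\kappa$ in $E_{n+1}$, and its dimension is at most $\dim B^+$.
\end{proof}

\subsection{A drop by one comes from lines}\label{sec:4.2}

\begin{proposition}\label{prop:drop}
Let $B\neq E_n$ be admissible.
\begin{enumerate}[(a)]
\item
$\codim B^+\leq\codim B-1$.
\item
In case (I), suppose that $n\geq2$, that $\codim B\geq2$, and that equality holds in (a).
Then $B=\overline{G_n\cdot\rho_1^{-1}(Z)}$ for a non-empty closed cone $Z\subset E_1$ with
\begin{equation}\label{eq:Z}
\dim Z=\delta-n+1-\codim B\,.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is immediate from Lemma \ref{lem:rank}. We prove (b) in three steps.
Let $B^\circ$ be the smooth locus of $B$.

\smallskip
\noindent\emph{Step 1: each $\theta\in B^\circ$ determines a line.}
By Lemma \ref{lem:rank}, the $\bar D_\kappa$ form a vector space of maps of rank at most $1$,
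whose images span $N_\theta$, and $\dim N_\theta\geq2$.
If two maps of rank $1$ have different images and their sum has rank at most $1$, they have the same kernel.
There are two non-zero $\bar D_\kappa$ with different images,
and the image of any other non-zero one differs from at least one of the two.
Hence all non-zero $\bar D_\kappa$ have the same kernel, a hyperplane $W_\theta\subset W$.
Let $\ell(\theta)$ be the line through $o$ on which $W_\theta$ vanishes.

The spaces $W_\theta$ are the kernels of the bundle map $W\to\Hom(\Ker\rho,N_\theta)$,
which has constant rank $1$ on $B^\circ$.
So $\ell$ is a morphism from $B^\circ$ to the space $\mb P^{n-1}$ of lines through $o$.
It is $G_n$-equivariant and invariant under scalars.
By \eqref{eq:D}, $T_\theta B$ contains the forms $f(x_i\dd u-u\,\dd x_i)$ for $u\in W_\theta$.
By Lemma \ref{lem:linear}(a), this means that
\begin{equation}\label{eq:tangent}
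T_\theta B\text{ contains every system whose restriction to }\ell(\theta)\text{ is zero.}
\end{equation}
Since $G_n$ is transitive on $\mb P^{n-1}$, the map $\ell$ is a submersion.
Its fiber $F$ over the line $\mb P^1$ is smooth of pure dimension $\dim B-n+1$, and $B^\circ=G_n\cdot F$.

\smallskip
\noindent\emph{Step 2: $K=\Ker\rho_1$ is tangent to $F$.}
Fix $\theta\in F$.
The lines through $o$ near $\mb P^1$ are given by $x_j=b_jx_1$ ($j\geq2$), with $b\in\mb C^{n-1}$.
So near $\theta$ the map $\ell$ is a map $a$ to $\mb C^{n-1}$, with $a(\theta)=0$.
We have to show that its differential $a_*$ at $\theta$ vanishes on $K\subset T_\theta B$.

Let $h_b$ be the substitution $x_j\mapsto x_j-b_jx_1$ ($j\geq2$).
For $\kappa\in K$, the system $h_b\kappa$ restricts to zero on the line with parameter $b$.
Hence, by \eqref{eq:tangent}, $v_\kappa(\theta')=h_{a(\theta')}\kappa$ is a vector field tangent to $B$ near $\theta$,
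and $v_\kappa(\theta)=\kappa$.
Define a linear map $A_\kappa:\mb C^{n-1}\to N_\theta$ by
$$
A_\kappa(b)=\frac{\dd}{\dd\epsilon}\Big|_{\epsilon=0}h_{\epsilon b}\kappa\mod T_\theta B\,.
$$
The commutator $[v_\kappa,v_{\kappa'}]$ is tangent to $B$. At the point $\theta$ this reads
\begin{equation}\label{eq:symmetry}
A_{\kappa'}(a_*\kappa)=A_\kappa(a_*\kappa')\,,\qquad\kappa,\kappa'\in K\,.
\end{equation}
Since $K\subset T_\theta B$, we can compute $A_\kappa$ after restricting to $\mb P^1$.
For $j\geq2$ and $i\geq1$ we get
\begin{equation}\label{eq:A}
A_{f\omega_{0j}}(b)=-b_j\,[f\omega_{01}]\,,\qquad A_{f\omega_{ij}}=0\,,
\end{equation}
where $[\,\cdot\,]$ denotes the class in $N_\theta$.
The classes $[f\omega_{01}]$ span $N_\theta$.
So, for any $b\neq0$, the vectors $A_{\kappa'}(b)$, $\kappa'\in K$, fill out $N_\theta$.

Now let $\kappa$ be one of the generators of $K$ in Lemma \ref{lem:linear}(a), and let $\kappa'$ vary.
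By \eqref{eq:A}, the right-hand side of \eqref{eq:symmetry} stays in a subspace of dimension at most $1$.
If $a_*\kappa\neq0$, the left-hand side fills out $N_\theta$, which has dimension at least $2$.
Therefore $a_*\kappa=0$, as claimed.

\smallskip
\noindent\emph{Step 3: conclusion.}
The constant vector fields $\kappa\in K$ are tangent to $F$, so $\overline F+K=\overline F$.
Hence $\overline F=\rho_1^{-1}(Z)$ for a closed cone $Z\subset E_1$, and $B$ is the closure of $G_n\cdot\overline F$.
Finally,
$$
\dim Z=\dim F-\dim K=(\dim B-n+1)-(\dim E_n-\delta)\,,
$$
which is \eqref{eq:Z}.
\end{proof}

\subsection{The main estimate}\label{sec:4.3}

\begin{theorem}\label{thm:codim}
Let $p\leq n\leq\delta$, and let $B\subset B^e_n$ be admissible.
\begin{enumerate}[(a)]
\item
$\codim B\geq\delta-n+1$.
\item
In case (I), if $n\geq2$ and $B\not\subset B^1_n$, then $\codim B\geq2(\delta-n)+1$.
\end{enumerate}
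\end{theorem}
\begin{proof}
Define $B^{(m)}\subset E_m$, for $n\leq m\leq\delta$, by $B^{(n)}=B$ and $B^{(m+1)}=(B^{(m)})^+$.
By \eqref{eq:hereditary} and Proposition \ref{prop:base}, each $B^{(m)}$ has positive codimension.
By Proposition \ref{prop:drop}(a), the codimension drops at each step. Hence
\begin{equation}\label{eq:chain}
\codim B^{(m)}\geq\delta-m+1\,,
\end{equation}
which proves (a).

For (b), we first check that $B^{(m)}\not\subset B^1_m$.
Take $\theta\in B\setminus B^1_n$.
All extensions of $\theta$ to $\mb P^m$ lie in $B^{(m)}$, and they form an affine space.
No line through $o$ inside $\mb P^n$ is integral for them.
By Lemma \ref{lem:linear}, any other line is integral only for an affine subspace of codimension $\delta$.
The lines through $o$ depend on $m-1<\delta$ parameters.
So a general extension has no integral line through $o$.

Suppose now that the codimension drops by exactly one from $B^{(m)}$ to $B^{(m+1)}$, for some $m<\delta$.
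By \eqref{eq:chain} we have $\codim B^{(m)}\geq2$, so Proposition \ref{prop:drop}(b) applies.
Comparing \eqref{eq:Z} with \eqref{eq:chain}, we get $\dim Z=0$. Since $Z$ is a cone, $Z=\{0\}$.
But then $B^{(m)}\subset B^1_m$, a contradiction.
So each of the $\delta-n$ steps lowers the codimension by at least two, and $\codim B^{(\delta)}\geq1$.
\end{proof}

Applying Theorem \ref{thm:codim} to the components of $B^e_n$, and letting the point $o$ move, we obtain the following.

\begin{corollary}\label{cor:dim}
Let $p\leq n\leq\delta$. Then, for every $e$,
\begin{equation}\label{eq:dim1}
\dim\mc I^e_n\leq\dim E_n+2n-1-\delta\,.
\end{equation}
In case (I), for $n\geq2$, we also have
\begin{equation}\label{eq:dim2}
\dim(\mc I^e_n\setminus\mc I^1_n)\leq\dim E_n+3n-1-2\delta\,.
\end{equation}
\end{corollary}

\section{Integral lines and conics}\label{sec:5}

In this section we are in case (I), with $n\geq2$.
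Let $\mc H$ be the variety of lines, of lines through $o$, or of smooth conics in $\mb P^n$.
For $C\in\mc H$ let $V_C=\bigoplus_jH^0(C,\Omega^1_C\otimes\mc O_{\mb P^n}(d_j+2))$.
In all three cases the restriction $E_n\to V_C$ is surjective (for conics see Section \ref{sec:5.2}).
Therefore
$$
\mc F=\big\{(C,\theta)\in\mc H\times E_n\,\big|\,\theta|_C=0\big\}
$$
is a vector bundle over $\mc H$, and in particular it is smooth and irreducible.
For $(C,\theta)\in\mc F$, let $\nabla_\theta:T_C\mc H\to V_C$ be the derivative of $\theta|_C$ as $C$ moves.
The tangent space to $\mc F$ is given by $\nabla_\theta v+\dot\theta|_C=0$.
So the differential of $\mc F\to E_n$ has the same kernel and cokernel as $\nabla_\theta$.
Thus $\mc F\to E_n$ is dominant if some $\nabla_\theta$ is surjective,
and it is generically finite onto its image if some $\nabla_\theta$ is injective.

\subsection{Lines}\label{sec:5.1}

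\begin{proposition}\phantomsection\label{prop:lines}
\begin{enumerate}[(a)]
\item
The systems having an integral line form an irreducible closed subvariety of $E_n$
of codimension $\max\{0,\delta-2n+2\}$.
\item
$B^1_n$ is irreducible of codimension $\max\{0,\delta-n+1\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Move the line $\mb P^1$ to $x_j=\epsilon(\alpha_jx_0+\beta_jx_1)$, $j\geq2$.
Let $\theta=\sum_{j\geq2}(f_j\omega_{0j}+g_j\omega_{1j})$,
where $f_j,g_j$ are $c$-tuples of binary forms of degrees $d_1,\dots,d_c$. Then
$$
\nabla_\theta(\alpha,\beta)=\sum_{j\geq2}(\beta_jf_j-\alpha_jg_j)\,\omega_{01}\,.
$$
This is an arbitrary linear map $\mb C^{2n-2}\to E_1\simeq\mb C^\delta$, so we can choose it of maximal rank.
Since $\mc H$ is projective, (a) follows.
For (b), use the lines through $o$, which correspond to $\alpha=0$.
\end{proof}

\subsection{Conics}\label{sec:5.2}

Let $c=1$. Let $Q\subset\mb P^2\subset\mb P^n$ be the conic $q=x_0x_2-x_1^2=0$, parametrized by $(1:s:s^2)$.
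Denote by $P_k$ the space of polynomials in $s$ of degree at most $k$.
The forms $\omega_{01},\omega_{02},\omega_{12}$ restrict to $\dd s,\,2s\,\dd s,\,s^2\dd s$.
Hence, for every $k\geq0$, the space $E^1_n(k)$ maps onto $P_{2k+2}\,\dd s$.
In particular, $E_n$ maps onto $V_Q=P_{2\delta}\,\dd s$, which has dimension $2\delta+1$.
The variety of smooth conics has dimension $3n-1$.

\begin{proposition}\label{prop:conics}
Let $c=1$ and $d=\delta-1\geq2$. Let $\theta$ be general among the equations vanishing on $Q$.
\begin{enumerate}[(a)]
\item
$\nabla_\theta$ has maximal rank.
\item
If $\delta\geq n$, then $\theta$ has no integral line through the point $o\in Q$.
If $\delta\geq2n-1$, then $\theta$ has no integral line at all.
\end{enumerate}
\end{proposition}
\begin{proof}
The first order deformations of $Q$ are $q=\epsilon v$, $x_j=\epsilon u_j$ ($j\geq3$),
with $v|_Q\in P_4$ and $u_j|_Q\in P_2$.
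Take $\theta=q\eta+\sum_{j\geq3}x_j\eta_j$, with $\eta\in E^1_n(d-2)$ and $\eta_j\in E^1_n(d-1)$. Then
$$
\nabla_\theta(v,u)=\Big(v\eta+\sum_{j\geq3}u_j\eta_j\Big)\Big|_Q\,,
$$
where $\eta|_Q\in P_{2\delta-4}\,\dd s$ and $\eta_j|_Q\in P_{2\delta-2}\,\dd s$ are arbitrary.
Choose them to be monomials.
Then the image of $\nabla_\theta$ is spanned by one block of five and $n-2$ blocks of three
consecutive elements of the monomial basis of $V_Q$, and the blocks can be placed anywhere.
If $3n-1\geq2\delta+1$, we can make them cover the basis. Otherwise we can make them disjoint.
This proves (a).

For (b), we count the conditions that a line $\ell$ imposes on the equations vanishing on $Q$.
If $\ell\not\subset\mb P^2$, it imposes $\delta$ conditions, by Lemma \ref{lem:linear}(b).
If $\ell\subset\mb P^2$, we use the forms $f(2q\,\dd u-u\,\dd q)$,
with $u$ linear and $\deg f=d-1$, all of which vanish on $Q$.
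If $\ell$ is not tangent to $Q$, then $q|_\ell=ab$ for coordinates $a,b$ on $\ell$.
The choices $u=a$ and $u=b$ give the multiples of $a$ and of $b$ times $a\,\dd b-b\,\dd a$,
so we get $\delta$ conditions again.
If $\ell$ is tangent, then $q|_\ell=a^2$, and $u=b$ gives at least $\delta-1\geq2$ conditions.
Now the lines through $o$ depend on $n-1$ parameters, and only one of them is tangent to $Q$.
All lines depend on $2n-2$ parameters, and the tangent lines on one parameter.
Both claims follow.
\end{proof}

\section{Summary: proofs of the main theorems}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Sigma_e(\theta)$ be the fiber of $\mc I^e_n$ over $\theta$.
It is closed, and $\Sigma(\theta)=\bigcup_e\Sigma_e(\theta)$.
If $\delta\geq n$, Corollary \ref{cor:dim} shows that, for very general $\theta$ and all $e$,
\begin{equation}\label{eq:fibers}
\dim\Sigma_e(\theta)\leq2n-1-\delta\,,\qquad
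\dim\big(\Sigma_e(\theta)\setminus\Sigma_1(\theta)\big)\leq3n-1-2\delta\,,
\end{equation}
where a set of negative dimension is empty.

If $\delta\geq2n-1$, then $\Sigma_e(\theta)$ is finite, so it contains no curve.
If $\delta\leq2n-2$, every system has an integral line, by Proposition \ref{prop:lines}(a).
This proves (a).

If $\delta<n$, then $B^1_n=E_n$ by Proposition \ref{prop:lines}(b), so $\Sigma_1(\theta)=\mb P^n$.
If $n\leq\delta\leq2n-2$, then Proposition \ref{prop:lines} shows that $\mc I^1_n$
is irreducible of dimension $\dim E_n+2n-1-\delta$ and maps onto $E_n$.
Together with \eqref{eq:fibers}, this proves (b).

If $2\delta\geq3n-1$, then by \eqref{eq:fibers} every algebraic integral curve has only finitely many points
outside the closed set $\Sigma_1(\theta)$. So it is contained in $\Sigma_1(\theta)$.
Finally, let $c=1$, $n\geq3$ and $2n\leq2\delta\leq3n-2$.
The triples $(C,x,\theta)$, where $C$ is a smooth integral conic of $\theta$ and $x\in C$, form an irreducible variety.
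It dominates $E_n$ by Proposition \ref{prop:conics}(a).
The open subset where $(\theta,x)\notin\mc I^1_n$ is non-empty by Proposition \ref{prop:conics}(b),
so it dominates $E_n$ too. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (a) is Proposition \ref{prop:lines}(a).
Since $\mb C$ is uncountable, $\mc Y$ lies in the image of $\mc I^e_n$ for some $e$.
The fiber of $\mc I^e_n\setminus\mc I^1_n$ over a point of $\mc Y\setminus\mc Y_1$ contains a curve.
So \eqref{eq:dim2} gives $\dim\mc Y+1\leq\dim E_n+3n-1-2\delta$, which is the bound in (b).
Let now $c=1$. By Proposition \ref{prop:conics}, the equations with a smooth integral conic
have codimension $(2\delta+1)-(3n-1)$, and a general one is not in $\mc Y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Consider first $\mb P^n$, in case (II) with $d=k-p-1$. Then $\delta=k-1\geq2n-p$.
By \eqref{eq:dim1}, $\dim\mc I^e_n<\dim E_n+p$, while the non-empty fibers of $\mc I^e_n\to E_n$ have dimension at least $p$.
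So there is a section $\theta$ of $\Omega^p_{\mb P^n}(k)$ with no integral variety.

A choice of $n+1$ general sections of $L$ defines a finite morphism $\pi:X\to\mb P^n$ with $\pi^*\mc O(1)=L$.
Every $p$-dimensional subvariety $Z\subset X$ is generically \'etale over $\pi(Z)$.
Hence $\pi^*\theta$ has no integral variety, and (a) follows from Proposition \ref{prop:closed}(b).

For (b), write $k=k_1+\dots+k_m$ with all $k_i\geq2n$.
By (a), there are sections of $\Omega^1_X\otimes L^{k_i}$ with no algebraic integral curves.
Their product is a section of $\Sym^m\Omega^1_X\otimes L^k\subset\mc E_{r,m}\otimes L^k$ with the same property.
We conclude again by Proposition \ref{prop:closed}(b).
\end{proof}

\begin{remark}\label{rem:limits}
On $\mb P^n$ the bound in Theorem \ref{thm:C}(a) is sharp for $p=1$, by Theorem \ref{thm:A}.
It is also sharp for $p=n-1$, because every section of $\Omega^{n-1}(n+1)\simeq T_{\mb P^n}$ has an invariant hyperplane.
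We do not claim sharpness for other $p$, or in Theorem \ref{thm:C}(b).
In the range $2n\leq2\delta\leq3n-2$ we do not decide whether $\Sigma(\theta)$ is Zariski closed.
\end{remark}

\section{Examples}\label{sec:7}

\subsection{Example 1: foliations of the plane}\label{sec:7.1}

Let $n=2$, $c=1$ and $d\geq2$.
By Theorem \ref{thm:B}, every irreducible family of foliations of degree $d$
with an invariant algebraic curve has codimension at least $d-1$.
If the codimension is less than $2d-2$, then all its members have an invariant line.
The foliations with a smooth invariant conic have codimension exactly $2d-2$.
There is no assumption on the degree or on the singularities of the invariant curves.

\subsection{Example 2: plane fields on \texorpdfstring{$\mb P^3$}{P3}}\label{sec:7.2}

Let $\theta$ be a very general Pfaff equation of degree $d$ on $\mb P^3$.
For $d\leq1$, an integral line passes through every point.
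For $d=2$, the algebraic integral curves lie in countably many surfaces.
For $d\geq4$, there are none.

For $d=3$ we have $2\delta=3n-1$ and $\dim\Sigma_1(\theta)=1$.
So the algebraic integral curves are finitely many lines.
They are the zeros of a general section of the globally generated bundle $\Sym^3S^*\otimes\det S^*$
on the Grassmannian of lines, where $S$ is the tautological bundle.
Let $a,b$ be the Chern roots of $S^*$, and let $c_1=a+b$, $c_2=ab$.
Using $c_1^4=2$ and $c_1^2c_2=c_2^2=1$, we get
$$
(4a+b)(a+4b)(3a+2b)(2a+3b)=(4c_1^2+9c_2)(6c_1^2+c_2)=48+58+9=115\,.
$$
Thus $\theta$ has exactly $115$ algebraic integral curves, and all of them are lines.

\subsection{Example 3: contact forms without algebraic Darboux coordinates}\label{sec:7.3}

Let $n=2r+1\geq3$ and $d\geq2n-2$, and let $\theta\in E^1_n(d)$ be very general.
Then $\theta\wedge(\dd\theta)^r\neq0$, since this holds for $x_0^d\sum_{i=0}^r\omega_{2i,2i+1}$.
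Setting $x_0=1$, we obtain a polynomial contact form $\alpha$ on a dense open subset $U\subset\mb C^n$,
which is tangent to no algebraic curve.

It follows that there is no non-empty \'etale $V\to U$ on which $\alpha$ is a unit times $\dd z-\sum p_i\dd q_i$,
with $z,p_i,q_i$ regular functions on $V$.
Indeed, $(z,p,q):V\to\mb C^n$ would be \'etale,
and the fibers of $(z,q_1,\dots,q_r,p_2,\dots,p_r)$ would give algebraic integral curves.

If we only want a form on an open subset of $\mb C^3$, there is an elementary example:
$$
\frac{\dd z}{z}+\sqrt2\,\frac{\dd x}{x}+(x+\sqrt3)\frac{\dd y}{y}+\sqrt5\,\frac{\dd y}{y-1}\,,
\qquad xyz(y-1)\neq0\,.
$$
This is a contact form.
Consider the smooth completion of an algebraic integral curve.
At a zero of $x$ the residue would be
$\ord z+\sqrt2\ord x+\sqrt3\ord y+\sqrt5\ord(y-1)\neq0$, so $x$ is constant.
The residue at a zero of $y-1$ then shows that $y$ is constant. Hence $z$ is constant too, which is absurd.

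\subsection{Example 4: exact symplectic forms without isotropic surfaces}\label{sec:7.4}

For $\theta$ as in Section \ref{sec:7.3}, consider the polynomial $2$-form $\omega=\dd\theta$ on $\mb C^{n+1}$.
We have $\iota_R\omega=(d+2)\theta$, so $\omega^{r+1}\neq0$, and $\omega$ is symplectic on a dense open subset.
We claim that $\omega$ vanishes on no algebraic surface $S\subset\mb C^{n+1}$.

Otherwise, by homogeneity, it vanishes on $tS$ for all $t\neq0$.
Let $Y\subset\mb C\times\mb C^{n+1}$ be the closure of the union of the $\{t\}\times tS$.
The fiber $Y_0$ contains the origin, and its components are cones.
By Lemma \ref{lem:limit}, they are surfaces on which $\omega$ vanishes.
Since $R$ is tangent to them, $\theta$ vanishes on them as well.
So they are cones over algebraic integral curves of $\theta$, contradicting Theorem \ref{thm:A}(a).
In particular, $\omega$ has no algebraic Lagrangian subvariety,
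and hence no algebraic Darboux coordinates, even \'etale locally.

\begin{thebibliography}{CRa04}

\bibitem[Ax71]{Ax71}
Ax J., \emph{On Schanuel's conjectures},
Ann. of Math. (2) {\bf 93} (1971), 252--268.

\bibitem[Bry82]{Bry82}
Bryant R.L., \emph{Conformal and minimal immersions of compact surfaces into the $4$-sphere},
J. Differential Geom. {\bf 17} (1982), 455--473.

\bibitem[CCJ20]{CCJ20}
Calvo-Andrade O., Corr\^ea M., Jardim M.,
\emph{Codimension one holomorphic distributions on the projective three-space},
Int. Math. Res. Not. 2020, n.23, 9011--9074.

\bibitem[Cle86]{Cle86}
Clemens H., \emph{Curves on generic hypersurfaces},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 19} (1986), 629--636.

\bibitem[CRa04]{CRa04}
Clemens H., Ran Z., \emph{Twisted genus bounds for subvarieties of generic hypersurfaces},
Amer. J. Math. {\bf 126} (2004), 89--120.

\bibitem[Cor21]{Cor21}
Corr\^ea M., \emph{Analytic varieties invariant by foliations and Pfaff systems},
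arXiv:2108.05676.

\bibitem[CRi22]{CRi22}
Coskun I., Riedl E., \emph{Clustered families and applications to Lang-type conjectures},
Proc. Lond. Math. Soc. (3) {\bf 125} (2022), arXiv:2010.11301.

\bibitem[CP06]{CP06}
Coutinho S.C., Pereira J.V.,
\emph{On the density of algebraic foliations without algebraic invariant sets},
J. Reine Angew. Math. {\bf 594} (2006), 117--135.

\bibitem[Dar78]{Dar78}
Darboux G., \emph{M\'emoire sur les \'equations diff\'erentielles alg\'ebriques du premier ordre et du premier degr\'e},
Bull. Sci. Math. (2) {\bf 2} (1878).

\bibitem[Dem97]{Dem97}
Demailly J.-P., \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials},
Proc. Sympos. Pure Math. {\bf 62}, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem[FL11]{FL11}
Falla Luza M., \emph{On the density of second order differential equations without algebraic solutions on $\mb P^2$},
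Publ. Mat. {\bf 55} (2011), 163--183.

\bibitem[FV10]{FV10}
Ferrer V., Vainsencher I., \emph{Polynomial vector fields with algebraic trajectories},
arXiv:1003.3997.

\bibitem[Gre89]{Gre89}
Green M., \emph{Components of maximal dimension in the Noether--Lefschetz locus},
J. Differential Geom. {\bf 29} (1989), 295--302.

\bibitem[Jou79]{Jou79}
Jouanolou J.-P., \emph{\'Equations de Pfaff alg\'ebriques},
Lecture Notes in Math. {\bf 708}, Springer, 1979.

\bibitem[LS96]{LS96}
Lins Neto A., Soares M.G., \emph{Algebraic solutions of one-dimensional foliations},
J. Differential Geom. {\bf 43} (1996), 652--673.

\bibitem[Pac03]{Pac03}
Pacienza G., \emph{Rational curves on general projective hypersurfaces},
J. Algebraic Geom. {\bf 12} (2003), 245--267.

\bibitem[RY22]{RY22}
Riedl E., Yang D., \emph{Applications of a Grassmannian technique in hypersurfaces},
arXiv:1806.02364; published version in J. Algebraic Geom. {\bf 31} (2022).

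\bibitem[Voi89]{Voi89}
Voisin C., \emph{Composantes de petite codimension du lieu de Noether--Lefschetz},
Comment. Math. Helv. {\bf 64} (1989), 515--526.

\bibitem[Voi96]{Voi96}
Voisin C., \emph{On a conjecture of Clemens on rational curves on hypersurfaces},
J. Differential Geom. {\bf 44} (1996), 200--213; correction, ibid. {\bf 49} (1998), 601--611.

\end{thebibliography}

\end{document}
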